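\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\lk{\operatorname{lk}}
\def\val{\operatorname{val}}
\def\proof{\noindent{\bf Proof. }}
\def\qed{\hfill$\square$\bigskip}

\title{The Zariski multiplicity conjecture\\ for suspensions of plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\def\thefootnote{\relax}
\footnote{{\bf AMS classification (2020):} 32S25, 32S55, 14B05, 14H20}

\begin{abstract}
Let $f$ and $g$ be reduced germs of plane curves. If the surface singularities $f(x,y)+z^n$ and $g(x,y)+z^{n'}$ have the same embedded topological type, we prove that they have the same multiplicity. The monodromy reduces the problem to a curve with exactly two tangents. The Seifert form then determines the order of $z^n$ along the exceptional curves of positive genus, and a sum along each circuit of the resolution graph. With these data we compare the two splice diagrams at the point which separates the two tangents.
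\end{abstract}

\def\abstractname{R\'esum\'e}
\begin{abstract}
Soient $f$ et $g$ deux germes r\'eduits de courbes planes. Nous d\'emontrons que si les singularit\'es $f(x,y)+z^n$ et $g(x,y)+z^{n'}$ ont m\^eme type topologique plong\'e, elles ont m\^eme multiplicit\'e. La monodromie ram\`ene le probl\`eme au cas de deux tangentes. La forme de Seifert d\'etermine alors l'ordre de $z^n$ le long des courbes exceptionnelles de genre non nul, ainsi qu'une somme sur chaque circuit du graphe de r\'esolution. Ces donn\'ees permettent de comparer les deux diagrammes au point qui s\'epare les deux tangentes.
\end{abstract}

\tableofcontents

\section{Introduction}

In 1971 Zariski \cite{Z} asked whether the multiplicity of a hypersurface singularity is a topological invariant.

Two germs $F,G:(\C^N,0)\to(\C,0)$ have the same \emph{embedded topological type} if a germ of homeomorphism of $(\C^N,0)$ sends $F^{-1}(0)$ onto $G^{-1}(0)$. The multiplicity $m(F)$ is the order of $F$ at the origin. For isolated singularities the question is usually put in the following form.

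\begin{conjecture}\label{conj}
Two isolated hypersurface singularities with the same embedded topological type have the same multiplicity.
\end{conjecture}

This is classical for $N=2$. In every dimension it holds in $\mu$-constant families \cite{FP}, and for germs whose embedded links are contactomorphic \cite{McL}. Counterexamples are given in two preprints of 2026 \cite{O1,O2}, the second one with $N=4$. The case $N=3$ is open. There the conjecture is known when one germ is smooth \cite{A1} or has multiplicity two \cite{NA}, and when both are weighted homogeneous \cite{S1,XY}. See also \cite{Sam}.

A \emph{suspension} is a germ $f(x,y)+z^n$ with $f$ reduced. Every isolated Thom--Sebastiani sum in three variables has this form. Laufer \cite{La} studied the links of suspensions for $n=2$, and Pichon \cite{Pi} showed that a given link comes from only finitely many types of suspensions. Mendris and N\'emethi \cite{MN} proved Conjecture \ref{conj} for suspensions of irreducible curves, by working with the link and the Milnor number.

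We prove Conjecture \ref{conj} for any two suspensions, with no hypothesis on the curves, on the exponents or on the link, see Theorem \ref{main}. Both germs have to be suspensions: we do not settle the conjecture for arbitrary pairs in $\C^3$.

The difficulty lies in the curves with exactly two tangents. For them the characteristic polynomial does not determine the multiplicity (Example \ref{ex}). The abstract link does not determine the multiplicity of a suspension either. It is well known that $x^2+y^7+z^{14}$ and $x^3+y^4+z^{12}$ both have as link the circle bundle of Euler number $-1$ over a surface of genus $3$.

Section \ref{s:diagram} describes the resolution graph of a suspension as a covering of a splice diagram, and compares two such descriptions along an edge.

Section \ref{s:link} extracts multiplicities from the Seifert form. The idea of evaluating this form on the radical of the intersection form was used for plane curves by Kaenders \cite{K}.

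Section \ref{s:rational} treats the nodes of genus zero, about which the Seifert form says less.

Section \ref{s:tangents} reduces the problem to two tangents. Section \ref{s:root} shows that the point which separates them also occurs in the second diagram.

In section \ref{s:sign} we prove that the difference of the two systems of multiplicities has a constant sign. In section \ref{s:final} we show that it vanishes between the two tangents, and the theorem follows.

\section{The diagram of a curve and its cyclic coverings}\label{s:diagram}

Let $f$ be reduced with $m(f)\geq3$. In its minimal embedded resolution, contract the exceptional curves which meet the rest of the total transform in at most two points. The exceptional curves of the resulting surface $Y$ are the \emph{nodes} of the splice diagram. A node has at least three \emph{special points}. These are the \emph{edges}, where it meets another node, the \emph{arrows}, where it meets the strict transform, and the \emph{leaves}, which are the other singular points of $Y$. The nodes and edges form a tree.

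The \emph{root} is the centre on $Y$ of the order valuation at the origin. It is a leaf if $f$ has one tangent, an edge or an arrow if $f$ has two tangents, and a node otherwise.

We regard a germ as a function on divisorial valuations, by taking its order. Let $A$ be the log discrepancy. Recall that $A(e)\geq2e(\mathfrak m)$ for every such valuation $e$, and that $A(e)=2$ only for the order valuation. A function is \emph{harmonic} on a set of exceptional curves if the divisor which it defines has intersection number zero with each of them.

The Newton--Puiseux algorithm, in the language of \cite{EN}, gives the following description.

\begin{enumerate}[(D1)]
\item At a special point $s$ the surface $Y$ is toric, and the monomial valuations form a cone in a lattice of rank two. The point $s$ divides the diagram into two sides; one of them has no node if $s$ is an arrow or a leaf. The dual lattice has a basis $(x_s,y_s)$ such that $x_s$ extends to a positive, integral, harmonic function on the side away from the root, and $y_s$ to such a function on the other side. We have
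$$f=b_sx_s+a_sy_s,\qquad A=c_sx_s+y_s,$$
with integers $a_s,b_s\geq0$ and $c_s\leq1$.

\item If $s$ is the root, we let $x_s$ correspond to the side of the node under consideration. Then $x_s,y_s$ are the orders of suitable coordinates $x,y$, the tangent cone is $x^{b_s}y^{a_s}$, and $c_s=1$.

\item A node $v$ other than the root has one \emph{incoming} special point, in the direction of the root. The others are \emph{outgoing}. Let $(x,y)$ and $(a,b)$ be the data of the incoming point. Then $p=x(v)$ and $q=y(v)$ are coprime, and $f(v)=pb+qa$. The incoming point has \emph{weight} $q$, and $q>p$ if it is the root.

If $p>1$, one outgoing point is \emph{vertical}. It has weight $p$, the same basis $(x,y)$, and the numbers $(a-pk,b+qk)$. The other outgoing points $s$ are \emph{horizontal}. They have weight $1$ and $x_s=x/p$. Here $k\geq1$ is the sum of their numbers $a_s$, and $a=k$ if $p=1$. If the root is a node, the same holds there with $p=q=1$, $a=m(f)$ and no incoming point.

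\item For an outgoing point, $a_s=0$ for a leaf, $a_s=1$ for an arrow and $a_s\geq2$ for an edge. A leaf is either vertical or the root.
\end{enumerate}

We write $w_s$ for the weight and call $a$ the \emph{size} of $v$. The size is at most $m(f)$ and decreases strictly away from the root. We say that $f$ has a \emph{tail} if one side of some edge contains no arrow. This can happen only if the root is a leaf and the first node has a second leaf.

\medskip
Let $n\geq3$, $X=\{z^n=f\}$, and let $\tilde Y$ be the normalization of $X\times_{\C^2}Y$. For a node $v$ and its special points $s$ put
$$\delta=\gcd(n,f(v)),\qquad\nu=n/\delta,\qquad d_s=\gcd(n,a_s,b_s),\qquad\rho=\gcd\nolimits_sd_s .$$
The following facts come from the local toric models; compare \cite{MN}.

\begin{enumerate}[(C1)]
\item The node $v$ has $\rho$ lifts. Each is a cyclic covering of $v$ of degree $\delta/\rho$, with ramification index $\delta/d_s$ over $s$. The order of a germ along a lift is $\nu$ times its order along $v$. If $v$ has an arrow, then $\rho=1$.

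\item Over $s$ there are $d_s$ toric points. Their lattice is the sublattice $\{f\equiv0\bmod n\}$, of index $n/d_s$. The point over an arrow is a cyclic quotient singularity of order $\nu w_s$. The points over a leaf have order $w_sd_s/\delta$. This number divides $w_s$ and is prime to $\nu$ and to the other weights at $v$.

\item The lift of a subtree which contains a node with an arrow is connected. If one side of an edge has no arrow, each point over this edge leads to its own component of the lift of that side. Indeed, at a node of that side $b=0$ and $\rho$ is the number $d_s$ of the outgoing edge.

\item If a lift of $v$ is rational and $\delta/\rho>1$, there are exactly two branch points, both totally ramified. Every arrow is one of them.
\end{enumerate}

Suppose that $f$ has at least two nodes. Remove the edges from a node, and give to its arrows and leaves the orders $nw_s$ and $w_s$. The resulting orbifold has negative Euler characteristic, and so have its lifts. Hence the minimal resolution of $\tilde Y$ is the minimal good resolution of $X$. In its graph $\Gamma$ the lifts of the nodes are the vertices of positive genus or of valence at least three, which we again call nodes.

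An edge lifts to $d_s$ \emph{strings} joining nodes. A point of order greater than $1$ over an arrow or a leaf gives a \emph{leg} of that order. An arrow of order $1$ is not visible on $\Gamma$.

Let $M$ be the exceptional part of the divisor of $f=z^n$. For a vertex $u$, let $r_u$ be the number of components of $\{z=0\}$ which meet $E_u$. Then
\begin{equation}\label{e:M}
-M\cdot E_u=nr_u .
\end{equation}
The log discrepancy of $X$ is
\begin{equation}\label{e:A}
A_X=A-(1-1/n)f ,
\end{equation}
and by adjunction it depends only on $\Gamma$. We shall often use the \emph{maximum principle}, a consequence of negative definiteness: if $D\cdot E_u\leq0$ on a set $U$ of vertices and $D\geq0$ on the neighbours of $U$, then $D\geq0$ on $U$.

A \emph{presentation} of $\Gamma$ is a pair $(f,n)$ as above, with an isomorphism of its graph onto $\Gamma$. Primed letters will refer to a second presentation $(g,n')$.

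\begin{lemma}\label{l:compare}
Suppose that a special point of $f$ and a special point of $g$ lift to the same strings, or to the same leg, and that this lift divides $\Gamma$ into two connected parts $\Gamma_1,\Gamma_2$. Label the bases $(x,y)$ and $(x',y')$ so that $x,x'$ are harmonic on $\Gamma_1$, and write
$$f=bx+ay,\quad A=c_1x+c_2y,\qquad g=b'x'+a'y',\quad A'=c_1'x'+c_2'y'.$$
Then $x'=\lambda x$ and $y'=\eta y$ with $\lambda,\eta>0$ and $\lambda\eta=n'/n$. Moreover
\begin{equation}\label{e:compare}
c_1-b+\frac bn=\lambda\Big(c_1'-b'+\frac{b'}{n'}\Big),\qquad
c_2-a+\frac an=\eta\Big(c_2'-a'+\frac{a'}{n'}\Big).
\end{equation}
\end{lemma}

\proof
Cut each of the $d$ strings at the same place. Each of $x,x'$ is harmonic on $\Gamma_1$ and takes a single value on the neighbours of $\Gamma_1$. By the maximum principle they are proportional. The same holds for $y,y'$. Two adjacent vertices of a string form a basis of the lattice in (C2). On this basis the determinants of $(x,y)$ and $(x',y')$ are $n/d$ and $n'/d$, with the same sign. This gives $\lambda\eta$. The equations (\ref{e:compare}) are the two coefficients of (\ref{e:A}).
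\qed

\section{The multiplicities given by the embedded link}\label{s:link}

\begin{proposition}\label{p:link}
Let $F=f+z^n$ and $G=g+z^{n'}$ have the same embedded topological type, where $n,n'\geq3$ and both curves have at least two nodes. Then their graphs can be identified so that:
\begin{enumerate}[(1)]
\item $M_v=M'_v$ at every node $v$ of positive genus;
\item for every circuit of $\Gamma$, the sum of $1/(M_uM_{u'})$ over its pairs of consecutive vertices is the same for $M$ and for $M'$.
\end{enumerate}
\end{proposition}

\proof
By \cite{S2} the embedded links $(S^5,L)$ and $(S^5,L')$ are homeomorphic. The link is neither a lens space nor a torus bundle, so the homeomorphism $L\to L'$ preserves the orientation \cite{N}. After an isotopy it respects the plumbing structures \cite[Theorems 9.1 and 9.7]{PP}. This identifies the graphs.

We use complex coefficients. Let $H$ be the second homology of the Milnor fibre of $F$, that is, of the infinite cyclic covering of $S^5\setminus L$. Let $h$ be the monodromy, $\mathsf N$ the logarithm of its unipotent part, and $j:H_2(L)\to H$ the natural injection. The linking number $\lk:H\times H_2(L)\to\C$ is the Seifert form $\mathsf L(\,\cdot\,,j\,\cdot\,)$. Up to signs, $\mathsf N$, $j$ and $\lk$ depend only on the pair $(S^5,L)$. We compute them.

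Let $\Sigma$ be the Milnor fibre of $f$ and $\varphi$ its monodromy. Let $V$ be the space of sums $\sum_{k\in\Z/n}t_ke_k$ with $\sum t_k=0$, and let $h_ne_k=e_{k+1}$. By \cite{Sak},
$$H=H_1(\Sigma)\otimes V,\qquad h=\varphi\otimes h_n,\qquad\mathsf L=\pm\mathsf L_f\otimes\mathsf L_n .$$
To see the first identification, project the fibre $\{f=z^n-\varepsilon\}$ onto the $z$-disc. Then $c\otimes e_k$ is the cone swept by $c$ over the segment from $0$ to the $k$-th root of $z^n=\varepsilon$.

The function $\arg z$ makes $L$ an open book with page $\Sigma$ and monodromy $\varphi^n$. A class $c$ fixed by $\varphi^n$ sweeps out a class $S(c)\in H_2(L)$. Deform the boundary of the $z$-disc into $n$ successive loops around the roots. The $k$-th loop changes $\varphi^kc$ into $\varphi^{k+1}c$, so
$$jS(c)=\sum\nolimits_k(1-\varphi)\varphi^kc\otimes e_k .$$

Let $K$ be the sum of the generalized eigenspaces of $\varphi$ for the eigenvalues $\zeta\neq1$ with $\zeta^n=1$. On the summand of $\zeta$ put $\iota c=(1-\zeta)c\otimes e_\zeta$, where $e_\zeta=\sum\zeta^ke_k$. Then $\iota$ is an isomorphism from $K$ onto the generalized $1$-eigenspace of $h$. It commutes with the logarithms of the unipotent parts, and equals $jS$ on eigenvectors.

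For $f$ and for $z^n$, the intersection form is the Seifert form composed with $\pm(1-\text{monodromy})$. So if $c$ belongs to the summand of $\zeta$ and $\varphi c'=\bar\zeta c'$, then
$$\mathsf L_f(c,c')=\pm\frac{\langle c,c'\rangle}{1-\zeta},\qquad
\mathsf L_n(e_\zeta,e_{\bar\zeta})=\pm\frac n{1-\bar\zeta}.$$
Since $\ker(\varphi-1)$ is the radical of $\langle\,,\rangle$, we obtain
\begin{equation}\label{e:lk}
\lk(\iota c,S(c'))=\pm n\langle c,c'\rangle\qquad(c\in K,\ \varphi^nc'=c'),
\end{equation}
with a constant sign.

(1) Take two closed curves on $E_v$ with intersection number $1$. The tori above them in $L$ are swept out by their traces on the page. Over $E_v$ the page is a covering of degree $M_v/n$, so these traces have intersection number $\pm M_v/n$. By (\ref{e:lk}) the linking number of the two tori is $\pm M_v$.

(2) Let $T_e$ be the plumbing torus of an intersection point $e$ of $E_u$ and $E_{u'}$, and let $c_e$ be its trace on the page. The trace has $\gcd(M_u,M_{u'})/n$ components, permuted cyclically by $\varphi^n$. A suitable power $\varphi^{nt}$ is a product of Dehn twists, all of the same sign. The exponent on each component of $c_e$ is $tn/\operatorname{lcm}(M_u,M_{u'})$ \cite[\S13]{EN}. A class $c\in K$ has the same intersection number with all components of $c_e$. Hence the logarithm of the unipotent part of $\varphi$ sends $c$ to
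$$\pm\sum_e\frac{n\langle c,c_e\rangle}{M_uM_{u'}}\,c_e .$$
With (\ref{e:lk}) this gives, for $\gamma=\iota c$,
$$\lk(\gamma,j^{-1}\mathsf N\gamma)=\pm\sum_e\frac{\lk(\gamma,T_e)^2}{M_uM_{u'}} .$$
The Seifert form is nondegenerate, so every linear form on $H_2(L)$ is $\lk(\gamma,\cdot)$ for such a $\gamma$. Take the intersection with a loop of $L$ which follows the given circuit. The right-hand side is then the sum in (2), up to sign.
\qed

\section{The arrows on a rational node}\label{s:rational}

We say that the arrows of $g$ at a node $v$ of $\Gamma$ \emph{are arrows of} $f$ if $r'_u\leq r_u$ for $u=v$ and for all vertices $u$ of the legs at $v$.

\begin{lemma}\label{l:arrows}
Let $(f,n)$ and $(g,n')$ be two presentations of $\Gamma$, at least one of them without a tail. Let $v$ be a rational node. Suppose that the node of $f$ under $v$ has size $a<n'$ and does not carry a root leaf. Then the arrows of $g$ at $v$ are arrows of $f$.
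\end{lemma}

\proof
Let $o$ be the order of the points over the leaf of $f$ at this node, and $o=1$ if there is no leaf. By (D3),
\begin{equation}\label{e:out}
o\sum_{s\text{ outgoing}}a_s\leq a .
\end{equation}
Also $d_s\leq a_s$ for an outgoing edge. For an incoming edge $s$ we claim that
\begin{equation}\label{e:in}
o\,d_s\leq a .
\end{equation}
This is clear without a leaf. If there is a leaf $l$, then $a=pk$ and $o=pd_l/\delta$. Both $d_l$ and $d_s$ divide $\delta$. Their greatest common divisor divides $b$, $b+qk$ and $pk$, hence $k$. So $d_ld_s\leq\delta k$, which is (\ref{e:in}).

Suppose that an arrow of $g$ at $v$, of order $o'$, is not an arrow of $f$. Either $o'=1$, or it is a leg over the leaf of $f$ and $o'=o$. In both cases $\nu'\leq o$, so $n'\leq o\delta'$. It is therefore enough to prove $o\delta'\leq a$. This is clear if $\delta'=1$. Let $\delta'>1$ and apply (C4) to $g$.

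\emph{First case: some edge of $g$ is unbranched.} It gives $\delta'$ strings at $v$.

If $\rho>1$, then by (\ref{e:out}) and (\ref{e:in}) there are at most $2a/(o\rho)\leq a/o$ strings at $v$, and we are done.

Let $\rho=1$. If the $\delta'$ strings lead to the same component of $\Gamma\setminus v$, they lie over a single edge $s$ of $f$. Then $o\delta'\leq od_s\leq a$. Otherwise, by (C3), $g$ has a tail and they lead to distinct components. Since $f$ has no tail, they lie over distinct edges of $f$. At least $\delta'-1$ of these are outgoing, so $a\geq2o(\delta'-1)\geq o\delta'$.

\emph{Second case: all edges of $g$ are branched.} There is then a single string at $v$ and a single arrow of $g$. The other special points of $g$ are unbranched leaves. So the other legs at $v$ come in families of $\delta'$ legs of the same order, prime to $o'$, and there is at least one family.

If $o'>1$, a family cannot lie over the leaf of $f$. It consists of arrows of $f$ of equal order, which are therefore horizontal. By (\ref{e:out}), $a\geq o\delta'$.

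If $o'=1$, then $\delta'=n'>a$, so no family consists of arrows of $f$. By (C2) all legs at $v$ lie over the leaf of $f$. The covering given by $f$ is thus nontrivial and unbranched at the leaf. As there is only one string, one of its two branch points is an arrow. This arrow is not a leg, so it has order $1$. Hence $r_v\geq1=r'_v$, contrary to our assumption.
\qed

\section{Reduction to the case of two tangents}\label{s:tangents}

Let $\Lambda_k$ be the Lefschetz number of the $k$-th power of the monodromy. It is an invariant of the embedded topological type \cite{Le}. For $F=f+z^n$ the Thom--Sebastiani formula gives
\begin{equation}\label{e:TS}
\Lambda_k(F)=\Lambda_k(f)\ \text{ if }n\nmid k,\qquad
\Lambda_k(F)=n-(n-1)\Lambda_k(f)\ \text{ if }n\mid k .
\end{equation}
By A'Campo's formula \cite{A2}, $\Lambda_k(f)=\sum f(E)\chi(E^\circ)$. The sum is over the exceptional curves $E$ of an embedded resolution with $f(E)\mid k$, and $E^\circ$ is $E$ minus the rest of the total transform. If $f$ has $\tau$ tangents, it follows that
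\begin{equation}\label{e:AC}
\Lambda_k(f)=0\ \text{ for }0<k<m(f),\qquad\Lambda_{m(f)}(f)=(2-\tau)\,m(f).
\end{equation}

\begin{proposition}\label{p:reduce}
Suppose that $F=f+z^n$ and $G=g+z^{n'}$ have the same embedded topological type and that $m=m(F)<m(G)$. Then:
\begin{enumerate}[(1)]
\item $f$ has exactly two tangents, $3\leq m=m(f)<\min(n,n')$ and $m(g)>m$;
\item $f$ and $g$ have at least two nodes;
\item if $n'>n$, then $m(g)\leq n$ and $\Lambda_n(g)\equiv1\bmod(n-1)$; if moreover $m(g)=n$, then $g$ has one tangent.
\end{enumerate}
\end{proposition}

\proof
By \cite{A1} and \cite{NA} we have $m\geq3$, so $n\geq3$. Recall that $m(G)=\min(n',m(g))$, and that $\Lambda_k(G)=0$ for $0<k<m(G)$. By (\ref{e:TS}), $\Lambda_n(F)\equiv1\bmod(n-1)$, so this number is not zero. Hence $m<m(G)\leq n$. Therefore $m=m(f)$ and $\Lambda_m(f)=0$, which gives (1).

If $f$ has one node, the graph of $F$ has at most one node. So $g$ has one node too, and conversely. In that case both curves have the links of weighted homogeneous curves. The embedded link of a suspension depends only on the link of the curve and on the exponent \cite{KN}. We may thus take $F$ and $G$ weighted homogeneous, and they have the same multiplicity by \cite{S1,XY}. This proves (2).

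If $n'>n$, then $m(g)=m(G)\leq n$ and $\Lambda_n(g)=\Lambda_n(F)$. If $m(g)=n$, then (\ref{e:AC}) shows that $g$ has $1$ or $n$ tangents. With $n$ tangents it would have only one node.
\qed

\begin{example}\label{ex}\rm
The curves $xy(y-x^{10})(x-y^3)$ and $xy(y^3-x^4)(x-y^2)$ have multiplicities $4$ and $6$. Both have the characteristic polynomial $(t-1)(t^8-1)(t^{22}-1)$. For $n\geq6$ their suspensions have the same characteristic polynomial and the multiplicities $4$ and $6$.
\end{example}

\emph{From now on we assume the hypotheses of Proposition \ref{p:reduce}, and look for a contradiction.} We identify the graphs by Proposition \ref{p:link}. Let $U$ be the set of vertices of $\Gamma$ which are neither nodes of positive genus nor on the legs of such nodes.

The curve $f$ has no tail and no root leaf, and its nodes have size less than $m$. So Lemma \ref{l:arrows} gives
\begin{equation}\label{e:r}
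r'_u\leq r_u\qquad\text{for all }u\in U .
\end{equation}

\section{Invariance of the root}\label{s:root}

The root of $f$ is an edge or an arrow. In the second case it has weight $q\geq2$, so it lifts to a leg. In both cases its lift divides $\Gamma$ into two connected parts $\Gamma_1,\Gamma_2$. Let $\sigma'$ be the automorphism of $\Gamma$ induced by a generator of the covering group of $(g,n')$.

\begin{proposition}\label{p:root}
The automorphism $\sigma'$ induces an automorphism of the tree of $f$, and preserves $\Gamma_1$ and $\Gamma_2$. The lift of the root of $f$ is the lift of a special point of $g$.
\end{proposition}

\proof
Transporting $(f,n)$ by $\sigma'$ gives another presentation of $\Gamma$. Lemma \ref{l:arrows} applies to these two presentations in both directions, so they have the same numbers $r_u$ on $U$. At the nodes of positive genus $M=M'$ is invariant under $\sigma'$. By (\ref{e:M}) and the maximum principle, $M$ is invariant on all nodes and strings. By (\ref{e:A}), so is $A$.

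A node carries an arrow of $f$ if and only if it has nonzero intersection with $\sum_vM_vE_v$ on $\tilde Y$. So $\sigma'$ permutes these nodes. Each of them is the only lift of its image, and their images include the ends of the tree of $f$. The distance from such a node to any other node, counted in strings, is the distance between the images. A vertex of a tree is determined by its distances to the ends. Hence $\sigma'$ induces an automorphism of the tree of $f$.

Suppose that the root is an edge, and let $s$ be its image under this automorphism. Apply Lemma \ref{l:compare} to the two presentations. Here $\lambda\eta=1$, and the invariance of $A$ gives $c_1'\lambda=c_2'\eta=1$. As $c'_1,c'_2$ are integers, $c_1'=c_2'=\lambda=\eta=1$. So the cone at $s$ contains the lattice point $(1,1)$, at which $A=2$. Therefore $s$ is the root.

Suppose that the root is an arrow. Its leg has order $\nu q$, and at its node $A=\nu(p+q)<2\nu q$. Any other leg has order at most $\nu p$, where $\nu$ and $p$ now refer to its own node. At that node $A\geq2\nu p$. So the leg of the root is the only one whose order exceeds $A/2$, and $\sigma'$ fixes it.

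Thus $\sigma'$ preserves the lift of the root. The quotient $\Gamma/\sigma'$ is a tree. If $\sigma'$ exchanged $\Gamma_1$ and $\Gamma_2$, the image of $\Gamma_1$ and that of one string over the root would contain a circuit. So $\sigma'$ preserves both parts. Their images are disjoint and connected, hence are joined only once. This means that $\sigma'$ is transitive on the lift of the root.
\qed

\section{The sign of the difference of the multiplicities}\label{s:sign}

We first prove the converse of (\ref{e:r}) when $n'>n$.

\begin{lemma}\label{l:converse}
If $n'>n$, the arrows of $f$ at a rational node are arrows of $g$.
\end{lemma}

\proof
By Proposition \ref{p:reduce}(3), the nodes of $g$ without a root leaf have size less than $n$. Lemma \ref{l:arrows} applies to them, with the two presentations exchanged.

There remains the case where $g$ has one tangent and the rational node $v$ lies over the first node of $g$. Put $m'=m(g)\leq n$. The root leaf has weight $q'$. Since $g$ has at least two nodes, $p'<m'$. Suppose that an arrow of $f$ at $v$, of order $\nu w$, is not an arrow of $g$. We show in three cases that $n$ divides $q'$. As $p'<n$, it is enough to find a leaf of $g$ whose weight is a multiple of $n$.

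(a) \emph{$\delta=1$.} The arrow is a leg of order $nw$ over a leaf of $g$, and this order divides the weight of the leaf.

(b) \emph{$\delta>1$ and some edge of $f$ is unbranched.} Then $\delta\leq m<n$, so the arrow is a leg. Moreover $v$ has at least two strings.

We claim that $\rho'=1$. Otherwise the first node of $g$ has no arrow. It has at least two edges, since with one edge $v$ would have one string by (C3). The lift of the side beyond each edge is connected and meets all lifts of the first node. So removing $v$ leaves the other nodes connected, whereas removing the $\sigma'$-orbit of $v$ does not. The first property means that $v$ lies over an end of the tree of $f$. By Proposition \ref{p:root} its orbit consists of such nodes, all on the same side of the root. Removing them leaves the lift of a subtree which contains an arrow, and this lift is connected. This contradiction proves the claim.

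In both presentations the edges now correspond to the components of $\Gamma\setminus v$ which contain nodes. So $\delta'=\delta$ and the same edges are branched.

Our arrow lies over a leaf of $g$. Suppose that this leaf is unbranched. It gives $\delta$ legs of the same order, which are all arrows of $f$ by (C2). Then $\delta=2$ and no edge is branched. One of the two branch points for $g$ must be an arrow. By (\ref{e:r}) it is a third arrow of $f$, which contradicts (C4). So the leaf is branched and has weight $\nu w\delta=nw$. It is the root leaf, and it has a single lift, so $\gcd(n',m')=1$.

(c) \emph{$\delta>1$ and all edges of $f$ are branched.} At $v$ there is one string, one arrow of $f$, and $\delta$ legs over the leaf of $f$. By (\ref{e:r}) and our assumption, $g$ has no arrow at $v$. So these $\delta$ legs lie over an unbranched leaf of $g$, and the covering given by $g$ has degree $\delta$ on $E_v$. Its branch points are the edge and a second leaf. The point over this leaf has order $\nu w$, so the leaf has weight $nw$.

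Thus $n\mid q'$. The ratio $e(g)/e(\mathfrak m)$ does not decrease as the valuation $e$ moves away from the root, and it equals $q'm'/p'>n$ at the first node. Hence only the end of the root leaf can contribute to A'Campo's formula for $\Lambda_n(g)$. So $\Lambda_n(g)$ is $0$ or $m'$. By Proposition \ref{p:reduce}(3) we get $m'=n$.

Now $p'$ is prime to $q'$, hence to $m'$. So the first node of $g$ has no second leaf, and $g$ has no tail. This excludes (c). It also excludes (b), where $\delta=\delta'>1$ divides $\gcd(n',m')=1$.

In case (a), all arrows of $f$ at $v$ have order divisible by $n$, and so have the legs over the root leaf of $g$. By (C2), $\nu'$ is prime to $n$. By (C2) and (\ref{e:r}), $g$ has no arrow at $v$. So the first node of $g$ has at least two edges. Since $\delta=1$, no string at $v$ lies on a circuit. As $g$ has no tail, each of these strings is the whole lift of an edge of $g$. One of them lies over an outgoing edge $s$ of $f$, and over an edge $s'$ of $g$.

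Apply Lemma \ref{l:compare} to this string, with $x,x'$ harmonic on the side away from $v$. We have $x(v)=nw_s$ and $x'(v)=\nu'w_{s'}$, so $\eta=\delta'w_s/w_{s'}$. The second equation of (\ref{e:compare}) shows that $\nu'w_{s'}a_s/n$ is an integer. But $\nu'$ and $w_{s'}\in\{1,p'\}$ are prime to $n$, and $0<a_s<n$. This is a contradiction.
\qed

Put $D=M-M'$. We call a node \emph{anchored} if it has positive genus or lies on a circuit.

\begin{proposition}\label{p:sign}
On the nodes and strings of $\Gamma$ we have $D\geq0$ if $n'\leq n$, and $D\leq0$ if $n'>n$. At every anchored node $D=0$.
\end{proposition}

\proof
By Proposition \ref{p:link}(1), $D=0$ at the nodes of positive genus. On $U$ we have $-D\cdot E_u=nr_u-n'r'_u$. This is nonnegative if $n'\leq n$, by (\ref{e:r}), and nonpositive if $n'>n$, by Lemma \ref{l:converse}. The maximum principle gives the sign of $D$. The two sums of Proposition \ref{p:link}(2) are then comparable term by term. Since they are equal, $D=0$ on every circuit.
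\qed

\section{A comparison at the root, Zariski conjecture}\label{s:final}

By Proposition \ref{p:root}, Lemma \ref{l:compare} applies at the root of $f$. We keep its notation. Thus $x$ is harmonic on $\Gamma_1$, $y$ is harmonic on $\Gamma_2$, and
$$f=bx+ay,\qquad A=x+y,\qquad a,b\geq1,\qquad a+b=m .$$
The situation is symmetric in the two sides. On the lattice of the root,
$$D=D_xx+D_yy,\qquad D_x=b-\lambda b',\qquad D_y=a-\eta a' .$$
Put $\theta=1/n'-1/n$. Then $\lambda\eta=n'/n=1-n'\theta$, and (\ref{e:compare}) becomes
\begin{equation}\label{e:D}
\Big(1-\frac1{n'}\Big)D_x=1-b\theta-c_1'\lambda,\qquad
\Big(1-\frac1{n'}\Big)D_y=1-a\theta-c_2'\eta .
\end{equation}

We say that $\Gamma_1$ is \emph{primitive} if the values of $x$ on $\Gamma_1$ and on the lattice of the root have no common factor. In that case $\lambda$ is an integer, because $x'$ is integral. The same definition applies to $\Gamma_2$, with $y$ and $\eta$.

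\begin{lemma}\label{l:ray}
If $\Gamma_1$ is not primitive, then $D_x+rD_y=0$ for some $r>1$.
\end{lemma}

\proof
Let $\ell$ be a prime which divides these values of $x$. It then divides the values of $x$ on the lattice (C2) of every special point $s$ of this side, the root included. By (D3), $x=P_sx_s$ for an integer $P_s$. Call $s$ \emph{low} if $\ell\nmid P_s$. The root is low.

On the lattice over $s$, the values of $x_s$ are the multiples of $\gcd(n,a_s)/d_s$. So for a low point
\begin{equation}\label{e:low}
\val_\ell(b_s)<\min\big(\val_\ell(n),\val_\ell(a_s)\big).
\end{equation}
In particular $a_s\neq1$. Thus this side contains a node, and no outgoing arrow is low.

Consider a node whose incoming point is low. If $\ell\nmid p$, all its outgoing points are low. If $\ell\mid p$, its vertical point is low. For the incoming and for the vertical point $s$, the order of $f$ along the node is $pb_s+qa_s$. So (\ref{e:low}) gives $\val_\ell(d_s)<\val_\ell(\delta)$, and both points are branched. If the lifts of the node are rational, a horizontal point must be unbranched. It is then an edge with $d_s=\delta>1$, whose strings lie on circuits. So when $\ell\mid p$ the lifts of the node are anchored.

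Let $v_1$ be a lift of the first node of this side. At $v_1$ we have $y/x=q/p>1$. If $v_1$ is anchored, then $D(v_1)=0$ and we take $r=q/p$.

Otherwise, let $R$ be the largest connected set of unanchored nodes of $\Gamma_1$ which contains $v_1$. By the above, all outgoing points at these nodes are low, so none of them is an arrow. This side does contain outgoing arrows, so $R$ has an anchored neighbour in $\Gamma_1$.

Add to $R$ the inner vertices of its strings and its legs, except those over the root. On the resulting set $R^+$ we have $r_u=0$, and $r'_u=0$ by (\ref{e:r}). So $D$ is harmonic on $R^+$. The neighbours of $R^+$ are anchored nodes, where $D=0$, and one vertex $v_0$ next to $v_1$ in the direction of the root.

Let $\psi$ be harmonic on $R^+$, zero at the anchored neighbours, and equal to $x$ at $v_0$. Then $D$ is a multiple of $\psi$. By the maximum principle and the connectedness of $R^+$, we have $0\leq\psi(v_1)<x(v_1)$. On the lattice of the root, $\psi/x$ is an affine function of $y/x$. From $v_0$ to $v_1$ it decreases and stays nonnegative, while $y/x$ increases to $q/p$. So it vanishes at some $y/x=r\geq q/p$.
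\qed

\begin{proposition}\label{p:zero}
We have $D_x=D_y=0$.
\end{proposition}

\proof
If neither side is primitive, Lemma \ref{l:ray} gives $D_x+r_1D_y=0$ and $r_2D_x+D_y=0$ with $r_1,r_2>1$, and we are done.

So we may suppose that $\Gamma_1$ is primitive, and $\lambda$ is an integer. By (\ref{e:compare}) the number
$$i=\frac{\lambda b'}{n'}-\frac bn=\lambda(b'-c_1')-(b-1)$$
is an integer. Since $b'\geq0$ and $b<n$, we have $i\geq0$. Moreover
\begin{equation}\label{e:Dx}
D_x=b\Big(1-\frac{n'}n\Big)-in'=1-c_1'\lambda-i .
\end{equation}

\emph{Suppose that $\Gamma_2$ is also primitive.} From (\ref{e:Dx}),
$$(\lambda\eta-1)b+i(n'-1)=c_1'\lambda-1\leq\lambda-1 .$$
In the same way $(\lambda\eta-1)a\leq\eta-1$. Adding, we get
$$(\lambda\eta-1)m\leq\lambda+\eta-2\leq\lambda\eta-1 .$$
So $\lambda=\eta=1$, $n'=n$ and $i=0$. Hence $D_x=0$, and $D_y=0$ by symmetry.

\emph{Suppose that $\Gamma_2$ is not primitive.} Then $D_y=-rD_x$ with $r>1$. Note that $D_y\leq a$. If $i\geq1$, then $D_x<b-n'<-a$, so $D_y>a$, which is impossible. Thus $i=0$ and $D_x=b(1-n'/n)$. It remains to show that $n'=n$.

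If $n'<n$, then $D_x>0$ and $D_y<0$. But $\theta>0$ and
$$c_2'\eta\leq\eta\leq\lambda\eta=1-n'\theta<1-a\theta ,$$
so $D_y>0$ by (\ref{e:D}).

If $n'>n$, the integer $D_x$ is at most $-1$. Then $a\geq D_y>1$, so $\Gamma_1$ contains a node. At its first node $y>x$, and therefore $D=|D_x|(ry-x)>0$ there. This contradicts Proposition \ref{p:sign}.
\qed

\begin{theorem}\label{main}
Let $f,g:(\C^2,0)\to(\C,0)$ be reduced germs and let $n,n'\geq2$. If $f(x,y)+z^n$ and $g(x,y)+z^{n'}$ have the same embedded topological type, then they have the same multiplicity.
\end{theorem}

\proof
Otherwise we may assume the hypotheses of Proposition \ref{p:reduce}. By Proposition \ref{p:zero} and (\ref{e:D}),
$$c_1'\lambda=1-b\theta,\qquad c_2'\eta=1-a\theta .$$
The right-hand sides are positive, since $a,b<n'$. So $c_1'=c_2'=1$. Multiplying the two equations and using $\lambda\eta=1-n'\theta$, we obtain
$$\theta\,(n'-m+ab\,\theta)=0 .$$
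The second factor is positive. This is clear if $\theta\geq0$. If $\theta<0$, then
$$ab\,|\theta|=\frac{ab}{nn'}\,(n'-n)<n'-n<n'-m .$$
Hence $\theta=0$, $\lambda=\eta=1$, $a'=a$ and $b'=b$.

At the corresponding special point of $g$ we now have $g=bx'+ay'$ and $A'=x'+y'$. Its cone contains the lattice point $(1,1)$, as the cone at the root of $f$ does. This valuation has log discrepancy $2$, so it is the order valuation. Therefore $m(g)=a+b=m$, which contradicts Proposition \ref{p:reduce}(1).
\qed

\end{document}
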